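\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof that the heat flow\\ preserves 2-logconcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Salani and Takatsu proved that the Dirichlet heat flow in a convex
domain preserves $\alpha$-logconcavity for $1\le\alpha\le2$. We give a one-page
proof, valid for every convex domain and for discontinuous initial data. It uses
only basic properties of the heat equation and the derivative tests at a maximum
point.
\end{abstract}

\section{Introduction}
A function $u$ with values in $[0,1]$ is logconcave when $-\log u$ is convex.
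For $\alpha>1$, it is more restrictive to require the convexity of
$(-\log u)^{1/\alpha}$. We study this property for the bounded solution
$u=e^{t\Delta_\Omega}u_0$ of
\begin{equation}\label{eq:heat}
\partial_tu=\Delta u\ \mbox{ in }\Omega\times(0,\infty),\qquad
u=0\ \mbox{ on }\partial\Omega\times(0,\infty),\qquad
u(\cdot,0)=u_0,
\end{equation}
where $\Omega\subset{\bf R}^N$ is a convex domain, possibly unbounded or equal
to ${\bf R}^N$. The following results are known.
\begin{itemize}
\item[(a)] Logconcavity passes from $u_0$ to $u(\cdot,t)$
(Brascamp and Lieb \cite{BL}).
\item[(b)] So does the convexity of $(-\log u)^{1/\alpha}$, if $0\le u_0\le1$
and $1\le\alpha\le2$ (Ishige, Salani and Takatsu \cite[Theorem~3.1]{IST1}).
\item[(c)] Let $F$ be of class $C^2$, with $F'>0$, $F(0+)=-\infty$ and inverse
$f$. The concavity of $F(u)$ is preserved exactly when $f''/f'$ is concave
\cite[Theorem~1.6]{IST2}.
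\end{itemize}
The proof of (b) in \cite{IST1} has three stages. For smooth bounded domains and
continuous data vanishing on the boundary, two changes of unknown reduce it to a
concavity theorem for nonlinear parabolic equations \cite{INS}. Next, general
data are approximated by data of this kind having the same concavity, with the
help of (a) and of Kennington's theorem on the torsion function \cite{Ken}.
Finally, $\Omega$ is approximated by smooth convex domains. The later approach
to (c), and to its counterpart for convexity in \cite{IPS}, uses an envelope of
the solution, the comparison principle for viscosity solutions, and an
approximation of the data.

This paper addresses the following question.
\begin{itemize}
\item[({\bf Q})] Can (b) be proved directly, with no auxiliary concavity theorem
and no viscosity solutions?
\end{itemize}
It can (see Theorem~\ref{thm:main}). We prove the inequality
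\begin{equation}\label{eq:idea}
f\big((1-\mu)F(v(x,t))+\mu F(v(y,t))\big)\le u((1-\mu)x+\mu y,t),
\end{equation}
where $v$ is a \emph{second} solution of \eqref{eq:heat}, started from a
continuous, compactly supported function below $u_0$. This formulation has two
advantages. First, $v$ need not have any concavity, so multiplying $u_0$ by a
cutoff is all the approximation required. Second, the left side of
\eqref{eq:idea} tends to zero when $x$ or $y$ approaches $\partial\Omega$ or
infinity, while the right side is nonnegative. A violation of \eqref{eq:idea}
therefore produces an interior maximum, whatever the shape of $\Omega$.

The tools themselves are old. Two-point maximum principles for concavity are due
to Korevaar \cite{Kor}; see also \cite{Ken,GK}. Borell \cite{Bo} proved
Ehrhard's inequality in ${\bf R}^N$ by comparing different solutions of the heat
equation at $x$, $y$ and $(1-\mu)x+\mu y$, with the same degenerate operator as
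in Section~4. His method was developed in \cite{BH} and extended to general
means in \cite{IV}. The condition on $f''/f'$ comes from \cite{IST2}, and the
pointwise computation which exploits it is also at the core of the envelope
method (compare \cite[Proposition~3.1]{IPS}). Our contribution is to combine
these ideas so that this computation is nearly the whole proof.

Section~2 contains the definitions and the facts about \eqref{eq:heat} that we
use. The results are stated in Section~3, where we also discuss the optimality
assertion of \cite{IST1}, which needs a correction. Section~4 contains the
proofs.

\section{Logarithmic power concavity and the heat flow}
Concave functions may take the value $-\infty$. For $\alpha>0$ put
$$
L_\alpha(s):=-(-\log s)^{1/\alpha}\quad(0<s\le1),\qquad L_\alpha(0):=-\infty .
$$
We follow the terminology of \cite{IST1}. (In \cite{IST2} the exponent is
inverted, so that $2$-logconcavity becomes $1/2$-logconcavity.)

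\begin{definition}\label{def}
Call $F:[0,1]\to[-\infty,\infty)$ admissible if $F(0)=-\infty$ and $F$ is
finite, continuous and strictly increasing on $(0,1]$. The class
${\mathcal C}_\Omega[F]$ consists of the bounded functions $u\ge0$ in $\Omega$
such that $F(\kappa u)$ is concave for every small enough $\kappa>0$. The members
of ${\mathcal C}_\Omega[L_\alpha]$ are called $\alpha$-logconcave. The subscript
is omitted when $\Omega={\bf R}^N$.
\end{definition}
Our proof uses only the following property of $L_\alpha$.
\begin{itemize}
\item[(F)] $F$ is an increasing homeomorphism of $[0,1]$ onto $[-\infty,0]$. On
$(-\infty,0)$ its inverse $f$ is of class $C^2$, $f'>0$, and $g:=f''/f'$ is
concave.
\end{itemize}

\begin{lemma}\label{lem}
If $1\le\alpha\le2$, then $L_\alpha$ satisfies {\rm (F)}.
\end{lemma}
{\bf Proof.}
Here $f(r)=\exp(-(-r)^\alpha)$ and $f'(r)=\alpha(-r)^{\alpha-1}f(r)>0$, so
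$$
g(r)=(\log f')'(r)=\alpha(-r)^{\alpha-1}+\frac{\alpha-1}{r}.
$$
Both terms are concave for $r<0$, because $0\le\alpha-1\le1$. $\Box$
\medskip

For bounded measurable $\varphi\ge0$, the solution $v=e^{t\Delta_\Omega}\varphi$
is the integral of $\varphi$ against the Dirichlet heat kernel of $\Omega$. We
need two standard properties.
\begin{itemize}
\item[(H1)] $v$ is smooth for $t>0$, and $0\le v\le\sup\varphi$. If $\varphi$ is
continuous at $x_0\in\Omega$, then $v(x,t)\to\varphi(x_0)$ as $(x,t)\to(x_0,0)$.
\item[(H2)] If $\varphi\in C_c(\Omega)$, then
$\{(x,t)\in\Omega\times[0,T]:v(x,t)\ge\delta\}$ is compact for all $\delta,T>0$.
\end{itemize}
Property (H2) says that $v$ vanishes at infinity and on $\partial\Omega$,
uniformly for $t\le T$. Indeed, $v$ is bounded by the solution in ${\bf R}^N$
with the same datum. Moreover, if $\partial\Omega\neq\emptyset$ and
$\varphi\le C\,{\rm dist}(\cdot,\partial\Omega)$, then
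$v\le C\,{\rm dist}(\cdot,\partial\Omega)$, by comparison with the affine
functions $C\,{\rm dist}(\cdot,P)$, where $P$ is a supporting hyperplane of
$\Omega$.

\section{Main results}
The first result contains (b) in its full generality.

\begin{theorem}\label{thm:main}
Let $\Omega\subset{\bf R}^N$ be a convex domain. Let $F=L_\alpha$ with
$1\le\alpha\le2$, or let $F$ be any other function satisfying {\rm (F)}. If
$u_0:\Omega\to[0,1]$ and $F(u_0)$ is concave, then $F(e^{t\Delta_\Omega}u_0)$ is
concave in $\Omega$ for every $t>0$.
\end{theorem}
Applying it to $\kappa u_0$ for each small $\kappa>0$ gives
\cite[Corollary~3.1]{IST1}.

\begin{corollary}\label{cor}
If $F$ satisfies {\rm (F)}, then $e^{t\Delta_\Omega}$ maps
${\mathcal C}_\Omega[F]$ into itself for every $t>0$. In particular,
$\alpha$-logconcavity is preserved for $1\le\alpha\le2$.
\end{corollary}

We turn to optimality. Theorem~3.2 of \cite{IST1} (we refer to the arXiv text)
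asserts that no class
${\mathcal C}_\Omega[F]\subsetneq{\mathcal C}_\Omega[L_2]$ is preserved. As
worded, this is false. Set
$$
h(r):=\frac{2}{\sqrt\pi}\int_{-\infty}^re^{-s^2}\,ds,
$$
and let $H:[0,1]\to[-\infty,0]$ be the inverse of $h|_{[-\infty,0]}$. Up to
normalization, $H$ defines the hot-concavity of \cite{IST2}. It is shown there
to be the strongest preserved concavity, for a definition without the parameter
$\kappa$. The same idea gives the correct statement for Definition~\ref{def}.

\begin{theorem}\label{thm:opt}
Consider the heat flow in ${\bf R}^N$.
\begin{itemize}
\item[{\rm (i)}] ${\mathcal C}[H]$ is preserved. If $F$ is admissible and
${\mathcal C}[F]$ is preserved, then ${\mathcal C}[H]\subset{\mathcal C}[F]$.
\item[{\rm (ii)}] ${\mathcal C}[H]\subsetneq{\mathcal C}[L_2]$.
\item[{\rm (iii)}] ${\mathcal C}[L_\alpha]$ is not preserved if $\alpha>2$.
\end{itemize}
\end{theorem}
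Thus $2$-logconcavity is the strongest preserved $\alpha$-logconcavity in
${\bf R}^N$, but not the strongest preserved $F$-concavity.
Theorem~\ref{thm:opt} plays no part in the proof of Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:opt}}
{\bf Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem}, $F$ satisfies (F). Fix $\mu\in(0,1)$ and write
$$
z:=(1-\mu)x+\mu y,\qquad M(a,b):=f\big((1-\mu)F(a)+\mu F(b)\big).
$$
The mean $M$ is continuous on $[0,1]^2$, is nondecreasing in each variable, and
vanishes when $ab=0$. With $u:=e^{t\Delta_\Omega}u_0$, we have to prove that
$M(u(x,t),u(y,t))\le u(z,t)$ for $x,y\in\Omega$ and $t>0$.

Let $S$ be the interior of the convex set $\{u_0>0\}$. On $S$ the concave
function $F(u_0)$ is finite, so $u_0$ is continuous there. The boundary of a
convex set is null, so we may redefine $u_0$ to be zero outside $S$; this
changes neither $u$ nor the concavity of $F(u_0)$. Then $u$ is lower
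semicontinuous on $\Omega\times[0,\infty)$: it is continuous for $t>0$ and at
the points of $S\times\{0\}$ by (H1), and elsewhere it takes its least value $0$.

Take $\zeta\in C_c(S)$ with $0\le\zeta<1$, and put
$v:=e^{t\Delta_\Omega}(\zeta u_0)$. By (H1), $v$ is continuous on
$\Omega\times[0,\infty)$ and $0\le v<1$. It suffices to show that
\begin{equation}\label{eq:Z}
Z(x,y,t):=M(v(x,t),v(y,t))-u(z,t)\le0 ,
\end{equation}
since $v\to u$ by dominated convergence when $\zeta\to1$ pointwise in $S$.
Suppose that $Z$ is positive somewhere in $\Omega\times\Omega\times[0,T]$.
\medskip

\noindent\underline{1st step}: \emph{an interior maximum.}
For each $\epsilon>0$ there is $\delta>0$ such that $M(a,b)\ge\epsilon$ forces
$a,b\ge\delta$. Since $u\ge0$, (H2) shows that the set $\{Z\ge\epsilon\}$ lies in
a compact subset of $\Omega\times\Omega\times[0,T]$. Hence the upper
semicontinuous function $e^{-t}Z$ attains a positive maximum at some point
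$(x,y,t)$ of $\Omega\times\Omega\times[0,T]$, and there $v(x,t),v(y,t)\in(0,1)$.
Also $t>0$, because
$$
Z(x,y,0)\le M(u_0(x),u_0(y))-u_0(z)\le0 .
$$
So $Z$ is of class $C^2$ near this point. With
$D_i:=\partial_{x_i}+\partial_{y_i}$ and ${\mathcal L}:=\sum_{i=1}^ND_i^2$, we
have there $\partial_tZ\ge Z>0$ and ${\mathcal L}Z\le0$. Consequently
\begin{equation}\label{eq:max}
\nabla_xZ=\nabla_yZ=0,\qquad(\partial_t-{\mathcal L})Z>0 .
\end{equation}

\noindent\underline{2nd step}: \emph{the contradiction.}
Where $v>0$, put $w:=F(v)$. The heat equation for $v=f(w)$ reads
$$
\partial_tw-\Delta w=g(w)|\nabla w|^2 .
$$
Near the maximum point, $Z=f(W)-u(z,t)$ with $W:=(1-\mu)w(x,t)+\mu w(y,t)$. The
equalities in \eqref{eq:max} say that
$$
f'(W)\nabla w(x,t)=\nabla u(z,t)=f'(W)\nabla w(y,t).
$$
Thus $\nabla w(x,t)$ and $\nabla w(y,t)$ are the same vector $\xi$, and
$D_iW=\xi_i$. By the concavity of $g$,
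$$
(\partial_t-{\mathcal L})W
=\big[(1-\mu)g(w(x,t))+\mu g(w(y,t))\big]|\xi|^2\le g(W)|\xi|^2 .
$$
Since $(\partial_t-{\mathcal L})[u(z,t)]=(\partial_tu-\Delta u)(z,t)=0$, it
follows that
$$
(\partial_t-{\mathcal L})Z=f'(W)\,(\partial_t-{\mathcal L})W-f''(W)|\xi|^2\le0 .
$$
This contradicts \eqref{eq:max}, and \eqref{eq:Z} is proved. $\Box$

\begin{remark}
The case $\alpha=1$ reproves {\rm (a)}. The sufficiency part of {\rm (c)}, for
$F$ defined on an interval $[0,a)$, follows as well: for $0<b<a$ apply
Theorem~{\rm\ref{thm:main}} to $s\mapsto F(bs)-F(b)$ and to $\min\{u_0/b,1\}$,
and let $b\to a$.
\end{remark}

\noindent{\bf Proof of Theorem~\ref{thm:opt}.}
(i) Since $h''(r)/h'(r)=-2r$, the function $H$ satisfies (F), and
${\mathcal C}[H]$ is preserved by Corollary~\ref{cor}. Suppose that
${\mathcal C}[F]$ is preserved. The characteristic function of $\{x_1>0\}$
belongs to ${\mathcal C}[F]$, and at time $1/4$ it has become $h(x_1)/2$. Hence
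\begin{equation}\label{eq:h}
r\mapsto F(\kappa h(r))\ \mbox{ is concave and increasing on ${\bf R}$ for all
small $\kappa>0$.}
\end{equation}
If $u\in{\mathcal C}[H]$, then $\kappa_0u=h(w)$ for some $\kappa_0>0$ and some
concave $w$. By \eqref{eq:h}, $F(\kappa\kappa_0u)=F(\kappa h(w))$ is concave for
all small $\kappa>0$, that is, $u\in{\mathcal C}[F]$.

(ii) The inclusion follows from (i) and Corollary~\ref{cor}. The function
$e^{-x_1^2}$ belongs to ${\mathcal C}[L_2]$, because $(x_1^2-\log\kappa)^{1/2}$
is convex for $0<\kappa\le1$. If it belonged to ${\mathcal C}[H]$, then
$p(s):=-H(\kappa e^{-s^2})$ would be convex for some $\kappa\in(0,1]$. Now
$p(s)\to\infty$ as $s\to\infty$, and $h(-p)\sim e^{-p^2}/(\sqrt\pi\,p)$ as
$p\to\infty$. Therefore
$$
s^2-p(s)^2=\log\big(\sqrt\pi\,\kappa\,p(s)\big)+o(1)\qquad(s\to\infty).
$$
Dividing by $s+p(s)$, we see that $p(s)-s$ is eventually negative and tends to
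$0$. This is impossible for a convex function.

(iii) Otherwise, by \eqref{eq:h}, $(-\log(\kappa h(r)))^{1/\alpha}$ would be
convex on ${\bf R}$ for small $\kappa$. This function is
$O(|r|^{2/\alpha})=o(|r|)$ as $|r|\to\infty$, so it would be constant, which it
is not. $\Box$

\begin{remark}
The argument for {\rm\cite[Theorem~3.2]{IST1}} tests the concavity of
$F(c\,t^{N/2}u(\cdot,t))$ with $c$ fixed and $t\to\infty$. To exclude
$u(\cdot,t)$ from ${\mathcal C}[F]$ one needs arbitrarily small multiples of
$u(\cdot,t)$ at one fixed time, and that argument does not provide them.
\end{remark}

\end{document}
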